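# Ising model with periodic pinning of mobile defects: stripe order and exact solution in the dilute limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal two-dimensional Ising model with mobile defects and equidistant pinning lines is treated rigorously. At defect concentration $\Theta=1/\ell$ with $\ell\ge8$, any nonzero pinning is shown to produce long-range stripe order at low temperatures. For $\Theta\to0$ the energy, the order parameters and the transition temperatures are obtained exactly, at every nonzero pinning strength. In this limit the stripes disappear continuously, with no latent heat and with magnetization exponent $1/8$ up to a logarithm. On further heating, a second transition leads to uniform antiferromagnetic order.

## I. Introduction

Experiments on (Sr,Ca,La)$_{14}$Cu$_{24}$O$_{41}$ led Selke, Pokrovsky, Büchner and Kroll to a simple description of stripes in planar magnets [1]. Antiferromagnetically coupled Ising chains contain mobile nonmagnetic defects. In the minimal model the spins of a chain change sign at each defect and nowhere else.

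Holtschneider and Selke added a pinning energy $E_p$ on equidistant lines [2]. From simulations and transfer matrix calculations at $\Theta=0.1$ they inferred long-range order at low temperatures. They estimated the temperature at which the stripes break up into defect pairs, and found evidence for a transition of first order. Later accounts retain this picture [3]. To our knowledge none of it has been proved, and no formula for the transition temperature is known.

Several older ideas bear on the problem. Dislocations destabilize arrays of walls between two kinds of domains [4]. Walls in an overlayer of fixed coverage may evaporate into small loops [5]. Wide ordered regions crossed by rare walls act as single Ising spins [6]. A recent universality theorem for perturbed Ising models [7] assumes square symmetry and finite range, and does not cover the effective model found below.

The aim of this paper is to prove the low-temperature order and to solve the model, with all its constraints, for widely spaced pinning lines. The solution is not of first order, and it contains an ordered phase not reported in Refs. [1–3].

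Section II introduces the model and the tools. The results are stated and derived in Sec. III, and summarized in Sec. IV.

## II. Model and methods

Each site of an $L\times L$ torus carries a spin, $S_{i,j}=\pm1$, or a defect, $S_{i,j}=0$. Within a chain (row) $j$, neighboring spins are equal, defects are never adjacent, and the two spins next to a defect are opposite. Every chain holds $L/\ell$ defects, where $\ell=1/\Theta$ is an integer and $2\ell$ divides $L$. The pinning lines are the columns $i\in\ell\mathbb Z$, and two consecutive lines bound a *cell*. The Hamiltonian is

$$\mathcal H=|J_a|\sum_{i,j}S_{i,j}S_{i,j+1}-E_p\sum_{i\in\ell\mathbb Z,\,j}(1-S_{i,j}^2).\tag{1}$$

We put $q_p=E_p/|J_a|>0$, $K=|J_a|/k_BT$, $t=e^{-K}$ and $p=e^{-q_pK}$.

Let $s_{i,j}=(-1)^jS_{i,j}$, and let $s(a,j)$ be its value at the center $i=a\ell+\lfloor\ell/2\rfloor$ of cell $a$. In any limit state $L\to\infty$, define

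$$m^2=\lim_{n\to\infty}\Big\langle\Big[\frac1n\sum_{j=1}^ns(0,j)\Big]^2\Big\rangle,\qquad m_s^2=\lim_{n\to\infty}\Big\langle\Big[\frac1{n^2}\sum_{a,j=1}^n(-1)^as(a,j)\Big]^2\Big\rangle .\tag{2}$$

Define $m_u^2$ like $m_s^2$, without the factor $(-1)^a$. Thus $m$ is the center-line magnetization of Ref. [2], with $L\to\infty$ taken first. Stripe order is measured by $m_s$, and uniform antiferromagnetic order by $m_u$. The spectral representation of the correlations shows that $m_s^2+m_u^2\le m^2$, and that $m^2$ is bounded by its approximant at any finite $n$.

*Contours.* Give each bond of a chain the common sign $\sigma$ of the nonzero $s_{i,j}$ at its ends. Then $s_{i,j}$ is the mean of the two adjacent $\sigma$. The Peierls contours of $\sigma$ form a graph $\Omega$ of even degree, whose vertical edges are the defects. The only local constraint is the *exclusion* of two vertical edges side by side.

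The first sum in Eq. (1) equals $\frac12\sum(s_{i,j}-s_{i,j+1})^2$ up to a constant. With a fugacity $u$ per defect, the weight $W(\Omega)$ is therefore a product of the following factors:

- $u$ for each vertical edge on a pinning line (a *line edge*);
- $z=up$ for each other vertical edge;
- $t^{1/2}$ for each corner;
- $t^2$ for each *flat* vertex, which has two horizontal edges and no vertical edge.

*The constraint on each chain.* Let $f(u)$ be the limiting logarithm of the grand partition function per pinning site. It is convex in $\ln u$. Let $u_*$ minimize $f(u)-\ln u$. At $u_*$, the event that every chain has $L/\ell$ defects has probability $e^{-o(L^2)}$.

To see this, fix $\delta>0$ and take a large $R\times R$ square with $\sigma=1$ on its boundary. By convexity, the typical concentration is at least $\Theta-\delta$ at $u_*e^\delta$, and at most $\Theta+\delta$ at $u_*e^{-\delta}$. There are only $e^{o(R^2)}$ lists of the defect numbers in the $R$ rows. Each of the two bounds is therefore met by a list whose weight at $u_*$ exceeds $\exp\{[f(u_*)-O(\delta)]R^2/\ell\}$.

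Stack squares with a given list vertically, and place $R$ stacks side by side, shifted successively by one row. All rows then contain equally many defects. Mix the two lists to bring the concentration within $\delta$ of $\Theta$. Correct the remainder with a strip of width $O(\delta L)$ holding a suitable number of straight stripes, and put the $O(R)$ rows left at the seam in the ground state. The total cost is $e^{-O(\delta L^2)}$, which proves the claim.

Changing $O(L)$ variables turns the torus into a box with prescribed boundary conditions. After this change, the measure $Q$ of the model is at most $e^{o(L^2)}$ times the grand canonical measure $P$ of the box at $u_*$. By Jensen's inequality, any function $F$ obeys

$$\langle F\rangle_Q\le\ln\langle e^F\rangle_P+o(L^2).\tag{3}$$

In particular, Peierls estimates carry over to $Q$. Suppose that distinct objects $X_1,\dots,X_k$ occur together with $P$-probability at most $\prod\nu(X_i)$. Let $g\ge0$ grow at most linearly with their size, and let $\nu$ have a finite exponential moment of the size per site. Insert $F=\alpha\sum g(X)$ in Eq. (3), expand the product, and let $\alpha\to0$ after $L\to\infty$. This gives

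$$\Big\langle\sum_{X\ \rm present}g(X)\Big\rangle_Q\le\sum_X\nu(X)g(X)+o(L^2).\tag{4}$$

Local probabilities under $Q$ will always be averaged over translations.

*The comparison model.* Give an even graph $\omega$ with $h$ horizontal and $v$ vertical edges the weight

$$I(\omega)=\gamma^he^{2\kappa\gamma v},\tag{5}$$

where $1/\gamma$ is a large integer. After reversing alternate columns of spins if $\kappa>0$, this is an Ising ferromagnet. Its spins $\tau$ have reduced couplings $|\kappa|\gamma$ horizontally and $\frac12\ln(1/\gamma)$ vertically. A *block* consists of $1/\gamma$ consecutive spins in one column, and lengths in this model are counted in blocks. We need three properties.

(i) By the exact solution [8], as $\gamma\to0$ the logarithm of the partition function per block tends to $\kappa+\psi(\kappa)$, and the spontaneous magnetization $m_\gamma$ tends to $m_0(\kappa)$, where

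$$\psi(\kappa)=\frac1\pi\int_0^\pi\sqrt{1+\kappa^2+2\kappa\cos k}\,dk,\qquad m_0(\kappa)=[\max(1-\kappa^{-2},0)]^{1/8}.\tag{6}$$

These are the functions of the Ising chain in a transverse field [9]. The derivative $\psi'$ is continuous and increases strictly from $-1$ to $1$, with $\psi'(\pm1)=\pm2/\pi$.

(ii) Let $|\kappa|>1$. Closed contours of $\tau$ on any subgraph can be coupled to lie among the open edges of the dual random-cluster model. There an edge of contour weight $y$ has parameter $2y/(1+y)$ [10]. For any boundary condition, an open path joins a square of side $R$ to the boundary of the concentric square of side $3R$ with probability at most $Ce^{-cR}$, uniformly in small $\gamma$.

Indeed, the dual correlations decay along the two axes at rates tending to $\ln|\kappa|$ and $2(|\kappa|-1)$ [8]. Griffiths' inequality and monotonicity [11] then bound them by $e^{-cR}$ at distance $R$. The parameters of the edges leaving a square of side $R$ sum to $O(R)$. The Simon–Lieb inequality [12] thus bounds the wired probability of a connection from a point to distance $R$ by $CRe^{-cR}$. A sum over the edges leaving the inner square gives the claim.

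(iii) The magnetization $\langle\tau\rangle_R^+$ at the center of a square of radius $R$ with plus boundary is at most $m_0(\kappa)+o(1)$, as $\gamma\to0$ and then $R\to\infty$.

For $|\kappa|>1$, use the random-cluster representation of $\tau$. By (ii) and duality, except with probability $Ce^{-cR}$, the square contains an outermost open circuit around its center that is joined to infinity. Conditioning on this circuit gives $m_\gamma\ge(1-Ce^{-cR})\langle\tau\rangle^+_R$. The case $|\kappa|\le1$ follows by monotonicity in $|\kappa|$.

## III. Results

We shall prove two statements, valid in every limit state.

**(A)** *For every $\ell\ge8$, in particular for $\Theta=0.1$, and every $E_p>0$, one has $m_s\to1$ as $T\to0$.*

**(B)** *Fix $E_p>0$, and let $\ell\to\infty$ and $T\to0$ in such a way that*

$$\frac2\Theta\exp\Big(-\frac{6|J_a|+2E_p}{k_BT}\Big)\to x\in(0,\infty).\tag{7}$$

*The fraction of vacant pinning sites tends to $\min(x,1)$. The energy per defect above the ground state tends to $(3|J_a|+E_p)\min(x,1)$. Define $\kappa$ by*

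$$\psi'(\kappa)=1-2x\quad(x<1),\qquad\kappa=-\infty\quad(x\ge1).\tag{8}$$

*Then $m\to m_0(\kappa)$. With $x_1=\frac12-\frac1\pi$ and $x_2=\frac12+\frac1\pi$,*

$$(m_s,m_u)\to\begin{cases}(m_0(\kappa),\,0),&x<x_1,\\(0,\,0),&x_1\le x\le x_2,\\(0,\,m_0(\kappa)),&x>x_2.\end{cases}\tag{9}$$

The limiting model thus has two transitions, at

$$k_BT_{1,2}=\frac{6|J_a|+2E_p}{\ln[2/(\Theta x_{1,2})]+o(1)}.\tag{10}$$

All limits in (B) are continuous in $x$, and they hold along every sequence obeying Eq. (7). Any jump of the magnetization or of the energy per defect in this temperature range therefore vanishes as $\Theta\to0$.

Since $\psi''$ diverges logarithmically at $\kappa=\pm1$, the limiting order parameter vanishes as $(\Delta x/|\ln\Delta x|)^{1/8}$ at distance $\Delta x$ from either transition. This is the renormalization described by Fisher for constrained systems [13].

Physically, the stripes evaporate into defect pairs of energy $6|J_a|+2E_p$. This fixes the vacant fraction of the lines, and each cell acts as one spin of a transverse-field chain.

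In the derivation, $|\ln u|$ is bounded unless stated otherwise. We put $\varepsilon=\max(t,z)\to0$ and $\lambda=t\varepsilon$. Constants $C,c>0$ may depend on $q_p$, $x$ and the bound on $|\ln u|$, and in case (A) also on $\ell$. "Near" means at lattice distance at most one.

### Small excitations

Call all edges other than line edges *loose*. A connected component of loose edges of $\Omega$ has vertices of odd degree only on pinning lines. If it meets just one line, join these vertices in consecutive pairs along that line. These *closing edges* are no more numerous than the vertical edges of the component.

Divide the endpoints of all loose and closing edges into nearest-neighbor connected sets. Each set, with its loose edges, is an *animal* $A$. Its *elements* are its loose vertical edges and its flat vertices off the lines, and its size $N$ is their number. It has at most $5N$ vertices, so at most $C^N$ animals of size $N$ contain a given vertex.

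In a column off the lines, a flat vertex weighs $t^2$, and a vertical segment of length $k$ with its two corners weighs $tz^k$. If $A$ meets $b$ such columns, its loose edges and its vertices therefore weigh at most

$$t^b\varepsilon^N.\tag{11}$$

An animal near no line is a closed contour system, and it obeys the stronger bound

$$t^6z^2\varepsilon^{N-4}.\tag{12}$$

Indeed, its outermost columns contain vertical segments, and by exclusion its top and bottom rows contain flat vertices. The only case with $N=4$ is the $2\times1$ rectangle, that is, a defect pair.

An animal is *large* if it is near two or more lines, and *small* otherwise. Adding to a small animal its closing edges, modulo two, gives an even graph $\hat A$. Adding all these graphs to $\Omega$, modulo two, leaves an allowed configuration $B$ with only large animals. No factor in $W$ is changed by two different animals, so

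$$W(\Omega)=W(B)\prod_{A\ \rm small}\zeta_B(A),\qquad\zeta_B(A)=W(B+\hat A)/W(B).$$

Set $\zeta_B(A)=0$ if $A$ is near a large animal. At fixed $B$, the small animals form a gas whose only interaction is that no two are near each other. Their activities obey Eqs. (11) and (12) up to a factor $C^N$.

The logarithm of the partition function of this gas is a convergent sum $\sum_{\mathcal C}\phi_B(\mathcal C)$ over clusters of animals connected by nearness [14]. Each term is the product of the activities times a combinatorial coefficient. For clusters of total size $N$ through a given vertex, the moduli of these coefficients sum to at most $C^N$. Sums over clusters thus obey the same bounds as sums over animals.

Call a cluster *long* if it is near two lines or if $N\ge D=7\ell/\min(q_p,1)$. This choice ensures $(C\varepsilon)^D\le\lambda^{3\ell}$. For the remaining, *short*, clusters put

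$$\bar\phi_B=(1-\bar n)\phi_0+\bar n\phi_1.$$

Here $\phi_0$ and $\phi_1$ refer to entirely vacant and entirely occupied lines. The number $\bar n$ is the fraction occupied in $B$ among the line edges near $\mathcal C$, and is zero if there are none.

The sum of all $\bar\phi_B$ is a constant plus a multiple of the number $n(B)$ of line edges in $B$. By Eqs. (11) and (12), the constant is $\ell t^6z^2+o(1)$ per pinning site. The linear term changes $\ln u$ into

$$\mu=\ln u+O(\varepsilon).$$

The difference $\phi_B-\bar\phi_B$ vanishes unless a large animal lies within distance $5N+3$ of $\mathcal C$.

In case (B), call a large animal a *bridge* if $N\le(1+\eta)\ell$, where $\eta=K^{-1/2}$. It spans exactly one cell. Its *anchor* is the point on the left line of that cell at the height of its lowest vertex.

Join large animals into *groups* by linking any two within distance $d=30D$. For this purpose, and for the ranges defined below, replace each bridge by the ball of radius $12\ell$ about its anchor, which contains it. The grouping then does not depend on the shapes of the bridges.

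Each nonzero $\phi_B-\bar\phi_B$ belongs to exactly one group $X$. Multiply the weight of the loose edges and vertices of $X$ by the exponential of the sum of these terms, and call the result $w_B(X)$. We arrive at

$$P(B)\propto e^{\mu n(B)}\prod_Xw_B(X)\,\exp\sum_{\mathcal C\ \rm long}\phi_B(\mathcal C).\tag{13}$$

The boundary of the box adds a factor $e^{O(L)}$. It affects neither Eq. (3) nor local changes in the interior, and is omitted.

The weight $w_B(X)$ depends on $B$ only within distance $12D$ of $X$. Its maximum $w(X)$ over $B$ is at most $t^b(C\varepsilon)^N$, with $b\ge\ell-1$. At most $C^N$ groups of size $N$ contain a given vertex, since each animal has size at least $\ell-1$ and $d=O(\ell)$.

In case (A), put $\Gamma=\lambda^{\ell-1}$. For every fixed $\alpha$ we then have, per pinning site,

$$\sum_Xw(X)e^{\alpha N/\ell}+\sum_{\mathcal C\ \rm long}\max_B|\phi_B(\mathcal C)|e^{\alpha N/\ell}\le C_\alpha\Gamma.\tag{14}$$

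Case (B) requires a more precise choice of $\Gamma$.

### The weight of a bridge

Consider, in case (B), an animal or cluster that spans a cell and has $N\le(1+\eta)\ell$. All but $\eta\ell+1$ columns of the cell hold exactly one element. This element is a flat vertex, a *step* (a vertical edge with corners pointing to opposite sides), or a *turn* (both corners pointing to the same side).

By exclusion, a turn points to a line or to a column with several elements. Hence at least $\ell/10$ columns in the middle third of the cell hold a single flat vertex or a single step. Such a column is crossed by just one strand, which is impossible for closed graphs $\hat A$.

Two conclusions follow. Every long cluster has $N>(1+\eta)\ell$. Also, a bridge has an odd number of odd vertices on each of its two lines, so it switches each of them between occupied and vacant.

A group consisting of one bridge has four *types*, given by the states of its two lines below it. We show that the sums of $w_B$ over all shapes with a given anchor agree for the four types up to a factor $1+o(1)$.

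Suppose the middle third has a column holding just a flat vertex, and take the leftmost one, $i_0$. Reflect everything to its right about the height of this vertex. This involution preserves the loose edge and vertex weights, and changes the type on the right line. Reflecting the left part changes the type on the left line.

It remains to compare the cluster terms in $w_B$. Clusters with $N\ge\ell/4$ contribute $o(1)$ in total. The others do not involve further lines, and are unchanged or simply reflected unless they meet one of the columns $i_0-1,i_0,i_0+1$. In that case they are near no line. If the bridge has $n_i$ elements in column $i$, Eq. (12) bounds their contribution by

$$Ct^6z^2\sum_in_i2^{-|i-i_0|}\le Ct^6z^2(1+\eta\ell)=O(\eta).$$

If there is no such flat column, replace one of the at least $\ell/10$ steps by a flat vertex, shifting the right part by one row. By the same estimate, this multiplies the weight by $(t/z)e^{O(\eta)}$. The result has just one flat column in the middle third, hence at most two preimages. Bridges without such a column thus have relative weight $O(z/(t\ell))$, which tends to zero by Eq. (7).

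Let $\Gamma$ be the sum for one fixed type. A straight horizontal bridge (if $t\ge z$) or a staircase (if $z>t$), together with Eq. (11), gives

$$(c\lambda)^\ell\le\Gamma\le(C\lambda)^\ell.$$

All other groups and all long clusters, even with an extra factor $e^N$, have total weight per pinning site at most

$$(C\lambda)^\ell\varepsilon^{\eta\ell}=o(\Gamma).\tag{15}$$

Equation (14) therefore holds in case (B) as well.

### Energy

From now on, take all lines occupied outside the box if $\mu>0$, and all vacant otherwise. Then $B$ is determined by its large animals, and $e^{\mu n(B)}$ is largest when there are none. Dropping all constraints between groups in Eq. (13), and using Eq. (14), shows that they contribute only $O(\Gamma)$ to $f$.

The same bound holds with $e^{N/\ell}$ inserted for each group. By Jensen's inequality and Eq. (3), the mean of $\sum_XN(X)/\ell$ per pinning site is therefore $O(\Gamma)$ under both $P$ and $Q$.

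With $x=0$ in case (A), we obtain

$$f(u)=\max(\ln u,0)+xu^2/2+o(1).\tag{16}$$

By convexity, $\liminf u_*\ge1$ in case (A), and $u_*\to\min(1,x^{-1/2})$ in case (B). In the latter case, the logarithm of the canonical partition function per defect is

$$f(u_*)-\ln u_*\to\begin{cases}x/2,&x\le1,\\(1+\ln x)/2,&x\ge1.\end{cases}$$

The left side is convex in $K$ and in $\ln p$. Bounded shifts of these variables preserve all estimates and merely rescale $x=\lim2\ell t^6p^2$. The limit is continuously differentiable, so the one-sided derivatives converge. They give the energy and the vacant fraction stated in (B).

### A Peierls argument

Suppose that $|\mu|/\Gamma\to\infty$ at $u_*$. Cut the plane along the central bonds of the cells and along every $H$th chain. Each resulting *tile* contains a piece of one pinning line. The *range* $r(X)$ of a group is the set of tiles within distance $2d$ of it. For $H\ge\ell$ it contains at most $CN/\ell$ tiles.

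Take $H=\lceil(\Gamma|\mu|)^{-1/2}\rceil$, so that $H\gg\ell$, $\Gamma H\to0$ and $|\mu|H\to\infty$. Call a tile bad if it lies in a range, or if its line is in the state disfavored by $\mu$.

A connected component of bad tiles, with contact at corners included, can be erased by deleting its groups and restoring its lines. This changes no other $w_B(X)$. By Eqs. (13) and (14), for any fixed $\theta\in(0,1)$, given sets with $n$ tiles in total are all components with probability at most

$$\theta^n\big(1+e^{-|\mu|H}/\theta\big)^ne^{C_\theta\Gamma Hn}\le(2\theta)^n.$$

By Eq. (4), two center sites are covered or separated by a component with probability $o(1)$, uniformly in their distance.

Equation (4) also applies to small animals, with $\nu=\max_B\zeta_B$. For any value of $\mu/\Gamma$, they alter a given center spin or line edge with probability $O(\varepsilon)$.

Hence, if $\mu/\Gamma\to+\infty$, the lines become fully occupied and $m_s\to1$. If $\mu/\Gamma\to-\infty$, they become vacant and $m_u\to1$.

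### Order at low temperatures

We now prove (A), passing to subsequences where needed.

First let $u_*$ stay bounded. It suffices to rule out $\mu\le C\Gamma$. Assume this bound, and let $\rho$ be the mean fraction of vacant line edges in $B$ under $P$. We claim that $\rho\ge ct^4$, and may suppose $\rho<1/8$.

Divide the lines into windows, each consisting of $H=\lfloor c/\Gamma\rfloor$ rows of two adjacent lines. For small $c$, on average at least half of the windows are fully occupied and have no large animal within distance $d$.

Two occupied lines can end in an arch of weight $t^3\lambda^{\ell-2}$. The arch is horizontal if $t\ge z$, and otherwise consists of $\ell-2$ rising steps and one flat vertex. Insert it in the lowest quarter of such a window and its mirror image in the highest quarter, vacating the lines in between.

There are at least $cH^2$ ways to do this, and all results are distinct. By Eqs. (13) and (14), each multiplies the weight by at least $c(t^3\lambda^{\ell-2})^2$. Thus

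$$\rho\ge c(Ht^3\lambda^{\ell-2})^2\ge ct^4.$$

These vacancies cannot be compensated elsewhere. Large animals add $O(\Gamma)=O(t^7)$ defects per pinning site. So do the small animals $A$ within distance $5N(A)+3$ of a large one.

Any other small animal sees a constant line state. If it adds defects, their number per row must rise at one height and fall at another. Each change requires a horizontal run whose two ends turn the same way. By exclusion, such a run contains a flat vertex besides its two corners, and costs $t^3$. These animals therefore add only $O(t^6)$ defects per pinning site.

The mean number of defects per pinning site is thus at most $1-ct^4+Ct^6<1$. Since $\mu$ and $\Gamma$ are continuous in $u$, the same holds at a slightly larger fugacity. This contradicts the minimizing property of $u_*$.

Now let $u_*\to\infty$. Use as contours the nearest-neighbor connected parts of the difference between $\Omega$ and the ground state, counting missing line edges as elements. Their Peierls weights obey Eq. (11) with $\varepsilon=\max(t,z,1/u)$.

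Set $z$ equal to a small constant $z_0$. Defect pairs then add at least $cz_0^2t^6$ defects per pinning site. A contour that lowers the defect number must vacate two lines in some row, so all such contours remove only $O(t^{\ell-1})=O(t^7)$. The concentration exceeds $\Theta$, whence $u_*p\le z_0$.

As $z_0$ is arbitrary, $\varepsilon\to0$ at $u_*$. Equation (4) gives $m_s\to1$, which completes the proof of (A).

### Coarse graining

In case (B), pass to a subsequence along which $\mu/(2\Gamma)\to\kappa$ at $u_*$. Suppose for now that $\kappa$ is finite. Fix a small $\gamma$ and use tiles of height $H=\lfloor\gamma/\Gamma\rfloor$.

Join two adjacent tiles by an edge if $B$ crosses their common side an odd number of times. The resulting even graph $\omega$ is the contour graph of the bond variables of $B$ at the tile corners.

Let $\omega$ and $\omega'$ differ only in edges with both ends in a set $\Lambda$ of tiles. Let $h_\Lambda$ count the horizontal edges touching $\Lambda$. We claim that, for large $\ell$,

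$$\frac{P(\omega)}{I(\omega)}\le\frac{P(\omega')}{I(\omega')}\exp\big\{C\gamma\,[\gamma|\Lambda|+h_\Lambda(\omega)+h_\Lambda(\omega')]\big\},\tag{17}$$

with $C$ independent of $\gamma$.

Call a group *plain* if it is one bridge and its range lies in one row of tiles. It then contributes to exactly one horizontal edge. An *exception* is either a group that is not plain, or the family of all plain bridges on one edge if there are at least two. The remaining plain bridges are *single*.

Let $h(X)$ be the number of horizontal edges to which an exception contributes an odd number of crossings. For any given tile,

$$\sum_{X:\ r(X)\ni\,\rm tile}w(X)\gamma^{-h(X)}e^{2|r(X)|}\le C\gamma^2.\tag{18}$$

Indeed, bridges close to the top or bottom of a tile contribute $O(d\Gamma/\gamma^2)=o(1)$. Other groups that are not plain contribute $o(1)$ by Eq. (15). Families of $k$ bridges contribute at most $(C\gamma)^k$ for even $k\ge2$, and $(C\gamma)^k/\gamma$ for odd $k\ge3$.

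Given $B$ with graph $\omega$, let $\mathcal E$ be the set of exceptions joined to $\Lambda$ by chains of overlapping ranges. Let $\Lambda^+$ be the union of $\Lambda$ and their ranges. Modify $B$ in three steps.

1. Delete $\mathcal E$, and delete all single bridges on edges with both ends in $\Lambda^+$.
2. On each horizontal edge of $\omega'$ with both ends in $\Lambda^+$, insert a plain bridge farther than $d$ from all other groups. There are $H[1-o(1)]$ choices for each anchor.
3. Choose the shapes of the new bridges. Choose anew, at fixed anchors, the shapes of the remaining single bridges whose ranges meet $\Lambda^+$. The required types follow by parity.

The new graph is $\omega'$, because an even graph in the box is determined by its horizontal edges. Outside $\Lambda^+$, the lines change only inside the balls of the reshaped bridges. All untouched groups therefore keep their weights.

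Now fix $\mathcal E$ and the data left unchanged, and sum over the rest, before and after the modification.

- Each deleted single bridge and each inserted bridge gives a factor $\gamma[1+o(1)]$.
- Each reshaped bridge gives $\Gamma[1+o(1)]$ on both sides.
- Long clusters change the exponent by $o(1)$ per tile of $\Lambda^+$, by Eq. (15).
- The term $\mu n(B)$ gives $\mu H=2\kappa\gamma+o(1)$ per vertical edge, with an error $O(\gamma)$ for each tile of $\Lambda^+$ met by a large animal.

Moreover, all but at most $\sum_{\mathcal E}h(X)$ of the horizontal edges of $\omega$ inside $\Lambda^+$ carry a deleted single bridge. The part of $P(\omega)$ with given $\mathcal E$ thus obeys Eq. (17) with the extra factor

$$\prod_{X\in\mathcal E}w(X)\gamma^{-h(X)}e^{|r(X)|},$$

where the last exponential absorbs the errors from the tiles in the ranges. Sum over $\mathcal E$ along forests rooted in $\Lambda$, starting from the leaves. By Eq. (18), the sum is at most $e^{C\gamma^2|\Lambda|}$. This proves Eq. (17).

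Apply Eq. (17) first to one block, with all other spins fixed. The exponent is then bounded, so a state with $k$ sign changes has weight $\gamma^k$ up to bounded factors. There are at most $(C/\gamma)^k/k!$ such states, and their total weight is at least $c$ for either parity of $k$. The conditional mean of $e^k$ is therefore bounded, under both $P$ and $I$.

Let $\Lambda$ now consist of the endpoints of all edges in a union of $n$ blocks, boundaries included. Successive conditioning gives

$$\langle e^{h_\Lambda}\rangle_P\le C^n.\tag{19}$$

Summing Eq. (17) over $\omega'$ and using Jensen's inequality, we find for the conditional laws of these edges

$$P(\omega\,|\,{\rm rest})\le I(\omega\,|\,{\rm rest})\,e^{C\gamma[n+h_\Lambda(\omega)]}.\tag{20}$$

For the whole box, with $n$ blocks, Eqs. (3), (19) and (20) combine to

$$\langle F\rangle_Q\le\ln\langle e^F\rangle_I+C\gamma n+o(L^2).\tag{21}$$

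### Order parameters

Limits are now taken in the order $L\to\infty$, $\ell\to\infty$, $\gamma\to0$, $R\to\infty$. Only a fraction $O(\gamma)$ of the tiles lie in ranges. The center spins and line edges of $\Omega$ therefore agree with those given by $\omega$, except with probability $o(1)$.

Insert $F=\pm\alpha\gamma v$ in Eq. (21), use property (i), and let $\alpha\to0$ last. The vacant fraction of the lines tends to $[1-\psi'(\kappa)]/2$. It also tends to $\min(x,1)$, so a finite $\kappa$ requires $x<1$ and obeys Eq. (8).

By the Peierls argument, $\kappa=+\infty$ is impossible, while $\kappa=-\infty$ requires $x\ge1$ and gives $m_u\to1$. Thus Eq. (8) holds for every subsequence, and only finite $\kappa$ remains to be treated.

Equation (21) transfers local bounds from $I$ to $Q$. Let $Y$, with $|Y|\le1$, depend on a rectangle with a fixed number of blocks. Suppose that its $I$-mean is at least $y$ for every boundary condition. Cover the box by slightly separated copies of the rectangle, which are conditionally independent under $I$. Taking $F=-\alpha\sum Y$ and using Hoeffding's inequality gives

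$$\langle Y\rangle_Q\ge y-\alpha/2-O(\gamma/\alpha)=y-o(1),\qquad\alpha=\sqrt\gamma.\tag{22}$$

For the upper bound on $m$, consider two spins more than $2R$ apart and more than $R$ from the boundary of the rectangle. Under $I$, their correlation is at most $(\langle\tau\rangle^+_R)^2$, by the Markov property and monotonicity. Let $-Y$ be the squared mean spin of a vertical segment of $R^2$ blocks. Property (iii) and Eq. (22) yield

$$\limsup m\le m_0(\kappa).\tag{23}$$

For the lower bound, let $|\kappa|>1$. By a contour we now mean a connected component of the contour graph of $\tau$, and we call it *extended* if its diameter is at least $3R$. Divide the plane into closed squares of side $R$, and mark those met by extended contours.

Consider the event that a given set $\mathcal S$ of $n$ squares is a union of connected components of marked squares. The extended contours meeting $\mathcal S$ then lie inside $\mathcal S$. Under $I$, condition on all edges outside $\mathcal S$ and on all contours containing such an edge. What remains is a system of closed contours, to which property (ii) applies.

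At least $n/16$ of the squares have disjoint concentric squares of side $3R$. The conditional probability of the event is thus at most $(Ce^{-cR})^{n/16}$. Use Eq. (20) when $h_\Lambda\le n/\sqrt\gamma$, and Eq. (19) otherwise. The $P$-probability of the event is then at most

$$(Ce^{-cR})^{n/16}e^{C(\gamma R^2+\sqrt\gamma)n}+C^{nR^2}e^{-n/\sqrt\gamma}\le\theta^n,\qquad\theta\to0.\tag{24}$$

The spin $\tau_k$ at site $k$ is a product of signs, one for each contour. Let $Y_k$ be the partial product over the contours in the interior of the square of radius $3R$ about $k$. Under $I$, condition on all other contours. Then $Y_k$ is distributed as a spin of a ferromagnet with plus boundary and some infinitely strong bonds. Its mean is at least $m_\gamma$, by Griffiths' inequality. Equation (22) gives $\langle Y_k\rangle_Q\ge m_0(\kappa)-o(1)$.

If $\tau_kY_k\ne\tau_{k'}Y_{k'}$, some extended contour surrounds one of the two sites, and meets either the segment between them or one of their two squares. By Eqs. (4) and (24), this has probability at most $C\sum_{n\ge1}n^2(C\theta)^n=o(1)$, uniformly in $k-k'$.

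Average $\tau_k\tau_{k'}$ over a large region. The mean square of the average of $Y$ is at least the square of its mean. Hence $\liminf m_s\ge m_0(\kappa)$ for $\kappa>1$, and $\liminf m_u\ge m_0(\kappa)$ for $\kappa<-1$. Together with Eq. (23) and $m_s^2+m_u^2\le m^2$, this proves Eq. (9) and completes (B).

### Comparison with the simulations

Equation (10) has no adjustable parameter. Dropping the $o(1)$ at $\Theta=0.1$, which is an extrapolation, gives $k_BT_1/|J_a|\approx(6+2q_p)/4.70$.

| $q_p$ | 0.2 | 0.5 | 1.0 | 2.0 |
|---|---|---|---|---|
| Eq. (10) | 1.36 | 1.49 | 1.70 | 2.13 |
| Ref. [2] | $1.1\pm0.1$ | $1.30\pm0.1$ | $1.55\pm0.1$ | $2.10\pm0.05$ |

The formula reproduces the nearly linear rise with the pinning strength. It is most accurate at strong pinning, where $z$ is smallest.

## IV. Summary

In the minimal model with periodic pinning, long-range stripe order has been proved at low temperatures for every $E_p>0$ and every $\ell\ge8$. This includes the concentration studied in Ref. [2].

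The model has been solved in the dilute limit. The stripes evaporate gradually into defect pairs, and the energy is continuous. Stripe order vanishes continuously when a fraction $\frac12-\frac1\pi$ of the pinning sites is vacant. Uniform antiferromagnetic order sets in at the fraction $\frac12+\frac1\pi$. Both kinds of order exist at all sufficiently small concentrations $1/\ell$.

The solution is asymptotic in $\Theta$. At a fixed concentration it does not exclude small jumps, or weak residual order between the two transitions. In particular, it does not decide the order of the transition at $\Theta=0.1$, or whether the second ordered phase survives there. The case $E_p=0$ is not covered.
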